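\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kab}{K^{\mathrm{ab}}}

\begin{document}

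\title{On a Conjecture of Cohen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11F20, 11R37}

\begin{abstract}
We settle Cohen's conjecture on the algebraic numbers obtained by dividing a CM value of $\eta^4$ by the Chowla--Selberg period. Its assertions on integrality, norms and fields of definition hold for all imaginary quadratic orders. Its assertion on the minimal polynomial is false. We determine the true degree up to a bounded product of powers of $2$ and $3$, and find that it is governed by the exponent of the class group.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Lerch \cite{Lerch} and of Chowla and Selberg \cite{SC} evaluates a product of CM values of the Dedekind eta function in terms of the gamma function. Let $D=D_0f^2<0$ be a discriminant with $D_0$ fundamental. Let $K=\Q(\sqrt D)$, let $w$ be the number of roots of unity in $K$, and let $\OO\subset K$ be the order of discriminant $D$, with class group $\Cl(D)$ and class number $h=h(D)$. A CM point of discriminant $D$ is a number
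$$
\tau=\frac{-b+\sqrt D}{2a},\qquad b^2-4ac=D,\quad a>0,\quad \gcd(a,b,c)=1 .
$$
Such points fall into $h$ orbits under $\mathrm{SL}_2(\Z)$. Write $\chi=(\frac{D_0}{\cdot})$ and
$$
\CS(D_0)=\prod_{i=1}^{|D_0|-1}\Gamma\Big(\frac{i}{|D_0|}\Big)^{\frac{w\chi(i)}{2h(D_0)}},\qquad
C_D=\prod_{p\mid f}p^{\varepsilon_p},\qquad
\varepsilon_p=\frac{(1-p^{-v_p(f)})(1-\chi(p))}{(1-p^{-1})(p-\chi(p))}.
$$
The extension of the formula to $f>1$ is due to Kaneko \cite{Kaneko} and to Nakkajima and Taguchi \cite{NT}. We quote it in the form given in \cite{Cohen}.

\begin{theorem}[Chowla--Selberg formula]\label{thm:CS}
If $\tau$ runs over the $h$ orbits of CM points of discriminant $D$, then
$$
\Omega_D:=\Big(\prod_\tau \im(\tau)\,|\eta(\tau)|^4\Big)^{1/h}=\frac{C_D\,\CS(D_0)}{4\pi\sqrt{|D|}} .
$$
\end{theorem}

It is natural to ask about a single factor of this product. Formulas for the individual absolute values $|\eta(\tau)|$ were found by van der Poorten and Williams \cite{PW}, see also \cite{CP}. Quotients of two CM values of $\eta$ lie in abelian extensions of $K$, and have been studied since Weber, see for example \cite{HV} and \cite{Schertz}. The quotient of one value by the period,
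\begin{equation}\label{eq:alpha}
\alpha(\tau):=\frac{\im(\tau)\,\eta(\tau)^4}{\Omega_D}=\frac{2\pi|D|\,\eta(\tau)^4}{a\,C_D\,\CS(D_0)},
\end{equation}
is algebraic too, but is in general not abelian over $K$. In \cite{Cohen}, Cohen tabulated its degree for $|D|\le180$ and arrived at the following conjecture. Let $H$ be the ring class field of $\OO$ and $H^+=H\cap\R$. Let $\beta(\tau)$ be the first of the numbers $e^{k\pi i/6}\alpha(\tau)$, $0\le k<12$, whose degree is minimal.

\begin{conjecture}[Conjecture 4.1 in \cite{Cohen}]\label{conj}
For every CM point $\tau$ as above, the following hold.
\begin{enumerate}
\item The numbers $a\,\alpha(\tau)$ and $a/\alpha(\tau)$ are algebraic integers.
\item The product of the conjugates of $\alpha(\tau)$ over $\Q$ is $\pm1$.
\item Write $h=2^vm$ with $m$ odd. The minimal polynomial of $a\,\beta(\tau)$ has the form $B(X^{lm})$, where $l=1$ if $v=0$ and $l\mid 3\cdot2^{v-1}$ otherwise. The degree of $B$ is $h$ if $a=1$, and is $h$ or $2h$ if $a>1$.
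\item The number $\alpha(\tau)^{\lcm(6,h)}$ lies in $H$. It lies in $H^+$ if $b=0$ or $b=a$.
\end{enumerate}
\end{conjecture}

Cohen suggested that the theory of complex multiplication might suffice to prove these statements. For three of them this is the case.

\begin{theorem}\label{thm:true}
Parts {\rm(1)}, {\rm(2)} and {\rm(4)} of Conjecture \ref{conj} are true for every discriminant $D<0$.
\end{theorem}

Part (3) led Cohen to expect that the degree of $\alpha(\tau)$ is roughly proportional to $h^2$. It turns out that only one of the two factors is a class number. Let $e$ be the exponent of the class group $\Cl(D_0)$ of the \emph{maximal} order, let $d$ be the least common denominator of the rational numbers $\varepsilon_p$ (with $d=1$ if $f=1$), and put
\begin{equation}\label{eq:n}
n=n(D):=\lcm(e,d).
\end{equation}

\begin{theorem}\label{thm:degree}
There is a positive integer $t=t(D)$ satisfying
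\begin{equation}\label{eq:div}
t\ \Big|\ \frac{2n}{\gcd(n,3)},\qquad n\mid 192\,w\,t,
\end{equation}
with the following properties. Let $\tau$ be any CM point of discriminant $D$, let $\zeta^{12}=1$, and put $x=a\zeta\alpha(\tau)$.
\begin{enumerate}
\item The field $K(\alpha(\tau)^6)$ contains $H$ and has degree $t$ over it.
\item The degree of $x$ over $\Q$ is $uht$ for some divisor $u$ of $24$.
\item Let $N\ge1$ be prime to $6$. The minimal polynomial of $x$ over $\Q$ is a polynomial in $X^N$ if and only if $N\mid n$.
\end{enumerate}
\end{theorem}

In particular, the degree of $\alpha(\tau)$ lies between two absolute constant multiples of $h(D)n(D)$.

\begin{corollary}\label{cor:false}
Part {\rm(3)} of Conjecture \ref{conj} fails at every CM point of discriminant $D$ as soon as $v_p(h)>v_p(n)$ for some prime $p\ge5$. This happens for $D=-847$, and for infinitely many fundamental discriminants.
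\end{corollary}

\begin{remark}
If $K\ne\Q(\sqrt{-3})$, then \eqref{eq:div} shows that $t$ and $n/\gcd(n,3)$ have the same odd part. We determine the power of $2$ in $t$ only up to a bounded factor, and likewise the power of $3$ when $K=\Q(\sqrt{-3})$.
\end{remark}

\begin{remark}
It is suggested in \cite{Cohen} that the sign in part (2) may always be $+$. It is not. For $\tau=\sqrt{-5}$, the value $\alpha(\tau)=((\sqrt5-1)/2)^{1/2}$ listed there has minimal polynomial $X^4+X^2-1$.
\end{remark}

The proofs have three steps.
\begin{enumerate}
\item Show that $\alpha(\tau)^6$ is an element of $H$ times the real $h$-th root of a unit of $H$ which does not depend on $\tau$.
\item Compute the action of $\Gal(H/K)$ on this unit. The class of $\af$ multiplies it by an $h$-th power and by the twelfth power of a generator of $\af^h$.
\item Compare that generator with a generator of $\af^e$. Hilbert's Theorem 90 then bounds the degree from above, and Kummer theory bounds it from below.
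\end{enumerate}
Quotients of $\Delta$ corrected by generators of powers of ideals are the classical elliptic units of $H$, see \cite{Lang} and \cite{Schertz}. The link between such quotients, Hecke characters and the Chowla--Selberg formula is familiar from the work of Gross \cite{Gross80}.

The paper is organized as follows. Section \ref{sec:prelim} collects the facts we need on CM values and on radicals. In Section \ref{sec:product} we study products over the class group and carry out the first two steps. We prove Theorem \ref{thm:true} in Section \ref{sec:true}, where the Weber functions $\gamma_2$ and $\gamma_3$ account for the exponent $\lcm(6,h)$. Theorem \ref{thm:degree} and Corollary \ref{cor:false} are proved in Section \ref{sec:degree}. The appendix contains examples.

\section{Preliminaries}\label{sec:prelim}

All number fields are subfields of $\C$, and real powers of positive numbers are taken to be positive. By an ideal we mean a proper fractional $\OO$-ideal, so that $\af\bar\af=\Nm(\af)\OO$. We write $x^{\sigma-1}=\sigma(x)/x$.

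\subsection{CM values}
For a lattice $\Lambda\subset\C$, let $g_2(\Lambda)$ and $g_3(\Lambda)$ be the Weierstrass invariants, and let
\begin{equation}\label{eq:j}
\Delta=g_2^3-27g_3^2,\qquad j=1728\,\frac{g_2^3}{\Delta},\qquad j-1728=1728\cdot27\,\frac{g_3^2}{\Delta}.
\end{equation}
Then $\Delta(\Z+\Z\tau)=(2\pi)^{12}\eta(\tau)^{24}$. In what follows, $\varphi$ is one of
$$
\Delta,\qquad g_2,\qquad g_3,\qquad \psi:=g_3/g_2,
$$
and $k=12,4,6,2$ is its weight. We use the last three only when $h>1$. In that case $j(\af)\ne0,1728$, so they are finite and non-zero at every ideal. We have $\varphi(\lambda\Lambda)=\lambda^{-k}\varphi(\Lambda)$ and $\varphi(\bar\Lambda)=\overline{\varphi(\Lambda)}$.

\begin{proposition}\label{prop:CM}
There is an isomorphism $\Cl(D)\to\Gal(H/K)$, $[\cc]\mapsto\sigma_\cc$, with $\sigma_\cc(j(\af))=j(\af\cc)$, and the following hold.
\begin{enumerate}
\item For ideals $\af,\bb,\cc$, we have $\varphi(\af)/\varphi(\bb)\in H$ and
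$\sigma_\cc\big(\varphi(\af)/\varphi(\bb)\big)=\varphi(\af\cc)/\varphi(\bb\cc)$.
\item The number $\delta(\af):=\Delta(\af)/\Delta(\OO)$ generates the fractional ideal $\af^{-12}\OO_H$.
\item We have $\Delta(\OO)/\Delta(\OO_K)\in H^+$.
\item The cube roots of $j(\af)$ and the square roots of $j(\af)-1728$ lie in the maximal abelian extension $\Kab$ of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
These are standard results, with $\sigma_\cc$ the inverse of the Artin symbol. For (1), multiply $\af$ by a rational number so that $\af\subset\bb$ with cyclic quotient, say of order $M$. Then $\varphi(\af)/\varphi(\bb)$ is the value of a function in $\Q(X_0(M))$ at the Heegner point $\C/\af\to\C/\bb$. This point is defined over $H$, and $\sigma_\cc$ sends it to $\C/\af\cc\to\C/\bb\cc$, see \cite{Gross84}.

By homogeneity, it is enough to know (2) for one ideal in each class. For prime ideals of degree one not dividing $D$, it is proved in \cite[Chapter 12, \S2]{Lang}.

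The number in (3) is real, and is the value of a function in $\Q(X_0(f))$ at $\C/\OO\to\C/\OO_K$. This point is defined over $H$, because the kernel of the isogeny is the subgroup killed by $f\OO_K\subset\OO$.

Finally, Weber's functions $\gamma_2=j^{1/3}$ and $\gamma_3=(j-1728)^{1/2}$ are modular functions of levels $3$ and $2$ with rational Fourier coefficients. Their CM values lie in $\Kab$ by \cite[Chapter 10]{Lang}. As $\Kab$ contains all roots of unity, this gives (4).
\end{proof}

\subsection{Radicals}
The first part of the next lemma is a form of Schinzel's theorem on abelian binomials \cite{Schinzel}. We include the short proof.

\begin{lemma}\label{lem:abelian}
Let $r\in\Kab$ be non-zero.
\begin{enumerate}
\item If some positive power of $r$ lies in $K$, then $r^w$ is an element of $K$ times a root of unity. If moreover $r$ is real, then $r^{2w}\in\Q$.
\item If $\ell\mid w$ and $x=r^\ell$ lies in $H$, then $\Nm_{H/K}(x)/x^h$ is an $\ell$-th power in $H$.
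\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\Gal(\Kab/K)$. For (1), suppose that $r^M\in K$. Then $r^{\sigma-1}\in\mu_M$ for all $\sigma\in G$. For $\rho\in G$, choose an integer $m_\rho$ such that $\rho$ acts on $\mu_M$ as the $m_\rho$-th power. Since $G$ is abelian,
$$
(r^{\rho-m_\rho})^{\sigma-1}=(r^{\sigma-1})^{\rho-m_\rho}=1\qquad\text{for all }\sigma\in G.
$$
Hence $r^{\rho-m_\rho}\in K$, and so $r^{m_\rho-1}\in K^\times\mu_M$. Let $g$ be the greatest common divisor of $M$ and all the $m_\rho-1$. Then $r^g\in K^\times\mu_M$. Also $G$ fixes $\mu_g$, so $g\mid w$. This proves the first claim, and the second follows by taking the square of the absolute value.

For (2), let $\sigma\in G$ and $\rho\in\Gal(\Kab/H)$. Then $r^{\rho-1}\in\mu_\ell\subset K$, so $(r^{\sigma-1})^{\rho-1}=1$. Thus $r^{\sigma-1}\in H$, and $x^{\sigma-1}$ is an $\ell$-th power in $H$. Now multiply over a set of representatives of $\Gal(H/K)$.
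\end{proof}

\begin{lemma}\label{lem:real}
Let $r>0$ be a real number with a positive power in $H$, and let $s\ge1$ be minimal with $r^s\in H$. Then $[H(r):H]=s$.
\end{lemma}

\begin{proof}
The minimal polynomial of $r$ over $H^+$ divides $X^s-r^s$. If it has degree $s'$, its constant term is real of absolute value $r^{s'}$. So $r^{s'}\in H^+$ and $s'=s$. Both $H/H^+$ and $H(r)/H^+(r)$ are quadratic, being obtained by adjoining $\sqrt D$ to a real field. The lemma follows.
\end{proof}

\section{Products over the class group}\label{sec:product}

\subsection{Galois action}
The number $\Nm(\bb)^{k/2}|\varphi(\bb)|$ depends only on the class of $\bb$, so we may define
$$
P_\varphi:=\prod_{[\bb]\in\Cl(D)}\Nm(\bb)^{k/2}\left|\frac{\varphi(\bb)}{\varphi(\OO)}\right|>0 .
$$

\begin{proposition}\label{prop:P}
We have $P_\varphi\in H^+$. For every ideal $\af$, there is a generator $\gamma$ of $\af^h$ such that
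\begin{equation}\label{eq:galois}
(P_\varphi^{-1})^{\sigma_\af-1}=\gamma^k\Big(\frac{\varphi(\af)}{\varphi(\OO)}\Big)^h .
\end{equation}
\end{proposition}

\begin{proof}
Every class of order at most $2$ contains an ideal fixed by complex conjugation. Indeed, if $\bar\bb=\lambda\bb$, then $\lambda$ has norm $1$. So $\lambda=\nu/\bar\nu$ for some $\nu\in K^\times$, and $\nu\bb$ is such an ideal. We can therefore choose a set $R$ of representatives of $\Cl(D)$ which is stable under complex conjugation. The product
$$
P'=\prod_{\bb\in R}\Nm(\bb)^{k/2}\,\frac{\varphi(\bb)}{\varphi(\OO)}
$$
is then real, and it lies in $H$ by Proposition \ref{prop:CM}(1), because $k$ is even. Hence $P_\varphi=\pm P'\in H^+$.

For $\bb\in R$, write $\af\bb=\lambda_\bb\bb'$ with $\bb'\in R$ and $\lambda_\bb\in K^\times$. The map $\bb\mapsto\bb'$ is a permutation of $R$, so $\gamma=\prod_\bb\lambda_\bb$ generates $\af^h$. Therefore
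$$
\sigma_\af(P')=\prod_{\bb\in R}\Nm(\bb)^{k/2}\,\frac{\varphi(\af\bb)}{\varphi(\af)}
=\gamma^{-k}\Big(\frac{\varphi(\OO)}{\varphi(\af)}\Big)^hP',
$$
which is \eqref{eq:galois}.
\end{proof}

We now put
$$
A=A_D:=P_\Delta^{-1/h}.
$$

\begin{proposition}\label{prop:A}
The number $A$ is an algebraic unit. If $\tau=(-b+\sqrt D)/2a$ is a CM point and $\af=a(\Z+\Z\tau)$, an integral ideal of norm $a$, then
\begin{equation}\label{eq:sixth}
\alpha(\tau)^6=\pm\,a^6\,\delta(\af)\,A .
\end{equation}
Furthermore,
\begin{equation}\label{eq:conductor}
A_D\in A_{D_0}\,C_D^{-6}\,H^\times .
\end{equation}
\end{proposition}

\begin{proof}
We have $P_\Delta^2=\prod_{[\bb]}\Nm(\bb)^{12}\delta(\bb)\delta(\bar\bb)$, and each factor is a unit by Proposition \ref{prop:CM}(2). So $A$ is a unit.

Since $\im\tau=\sqrt{|D|}/2a$, the number $(\im(\tau)\eta(\tau)^4)^6$ equals $a^6\Delta(\af)$ times a positive constant depending only on $D$. Thus $\Omega_D^6$ is the same constant times $|\Delta(\OO)|P_\Delta^{1/h}$. As $\Delta(\OO)$ is real, we get \eqref{eq:sixth}.

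In particular, $A_D=|\alpha(\tau)|^6$ when $a=1$. The second expression in \eqref{eq:alpha}, used for $D$ and for $D_0$, gives
\begin{equation}\label{eq:ratio}
\frac{A_D}{A_{D_0}}=f^{12}\,C_D^{-6}\left|\frac{\Delta(\OO)}{\Delta(\OO_K)}\right| .
\end{equation}
Now \eqref{eq:conductor} follows from Proposition \ref{prop:CM}(3).
\end{proof}

\subsection{Generation of the ring class field}

\begin{proposition}\label{prop:gen}
For every CM point $\tau$ of discriminant $D$ and every $N\ge1$, we have $K(\alpha(\tau)^{6N})=H(A^N)$.
\end{proposition}

\begin{proof}
We first show that $\Nm(\bb)^6|\delta(\bb)|>1$ if $\bb$ is not principal. This number is the sixth power of $F(\tau_1)/F(\tau_0)$, where $F(z)=\im(z)|\eta(z)|^4$, and $\tau_1,\tau_0$ are the points of the standard fundamental domain attached to $\bb$ and $\OO$. We have $y:=\im\tau_1\ge\sqrt3/2$ and $\im\tau_0=a_1y$ for an integer $a_1\ge2$. With $q_i=e^{2\pi i\tau_i}$,
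$$
\frac{F(\tau_1)}{F(\tau_0)}=\frac{e^{\pi(a_1-1)y/3}}{a_1}\prod_{m\ge1}\left|\frac{1-q_1^m}{1-q_0^m}\right|^4 .
$$
Since $\pi y/3>0.9$, the first factor is at least $e^{0.9}/2>1.2$. Since $|q_i|\le e^{-\pi\sqrt3}<0.005$, the product exceeds $0.95$. This proves the inequality.

By \eqref{eq:galois}, we have $|P_\Delta/\sigma_\bb(P_\Delta)|=(\Nm(\bb)^6|\delta(\bb)|)^h$. So no non-trivial element of $\Gal(H/K)$ fixes $P_\Delta^N$. Thus $P_\Delta^N$ generates $H$ over $K$, and so does each of its conjugates over $K$. On the other hand, \eqref{eq:sixth} and \eqref{eq:galois} give
$$
\alpha(\tau)^{6h}=\pm\,a^{6h}\gamma^{-12}\,\sigma_\af(P_\Delta)^{-1},\qquad\gamma\in K^\times .
$$
Hence $K(\alpha(\tau)^{6N})$ contains $H$. By \eqref{eq:sixth} again, it equals $H(A^N)$.
\end{proof}

\section{Integrality and fields of definition}\label{sec:true}

Equation \eqref{eq:sixth} shows that $\alpha(\tau)^{6h}\in H$. To lower the exponent to $\lcm(6,h)$, we must extract a root of $P_\Delta$ in $H$. This comes down to the following property of the rational numbers
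$$
J_0=\prod_{[\bb]}j(\bb),\qquad J_1=\prod_{[\bb]}(j(\bb)-1728).
$$
Compare \cite{GZ}, where these numbers are factored for fundamental $D$ prime to $3$ and to $2$ respectively.

\begin{lemma}\label{lem:weber}
If $3\mid h$, then $|J_0|^{1/3}\in H$. If $2\mid h$, then $|J_1|^{1/2}\in H$.
\end{lemma}

\begin{proof}
Suppose that $3\mid h$. By Proposition \ref{prop:CM}(4), the real number $r=|J_0|^{1/3}$ lies in $\Kab$. If $3\nmid w$, then Lemma \ref{lem:abelian}(1) gives $r^{2w}\in\Q$, and together with $r^3\in\Q$ this gives $r\in\Q$. If $3\mid w$, we apply Lemma \ref{lem:abelian}(2) to $x=j(\OO)$ and find that $J_0$ is a cube in $H$. As $\mu_3\subset H$, it follows that $r\in H$.

Now suppose that $2\mid h$. Lemma \ref{lem:abelian}(2), applied to $x=j(\OO)-1728$, shows that $J_1$ is a square in $H$. This is enough if $J_1>0$. If $J_1<0$, we have to show that $i\in H$.

The value $j(\bb)$ is real exactly when $[\bb]$ has order at most $2$, and the number of such classes is even. As $J_1<0$, an odd number of these values are less than $1728$. So there is a real value on each side of $1728$. A value greater than $1728$ is taken on the line $\operatorname{Re}\tau=0$, so $4\mid D$. A value less than $1728$ is taken on the line $\operatorname{Re}\tau=-1/2$, so there is a primitive form $(a,a,c)$ of discriminant $D$. Here $a$ must be even and $c$ odd, and therefore
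$$
m:=-D/4=ac-(a/2)^2\equiv0\text{ or }1\pmod 4 .
$$
Up to finitely many exceptions, the rational primes that split completely in $H$ are those of the form $y^2+mz^2$, see \cite[Theorem 9.4]{Cox}. The odd primes of this form are $\equiv1\bmod4$, so they split in $\Q(i)$. By the Chebotarev density theorem, $i\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Write $\alpha=\alpha(\tau)$ and $L=H(\alpha)$. By Propositions \ref{prop:A} and \ref{prop:CM}(2), the number $\alpha^6$ generates $a^6\af^{-12}\OO_L$. Hence
$$
\alpha\OO_L=\bar\af\af^{-1}\OO_L .
$$
So $a\alpha$ and $a/\alpha$ generate the integral ideals $\bar\af^2\OO_L$ and $\af^2\OO_L$, which proves (1). The ideals $\af\OO_K$ and $\bar\af\OO_K$ have the same norm, so $\Nm_{L/\Q}(\alpha)=\pm1$. This is a power of the rational number $\Nm_{\Q(\alpha)/\Q}(\alpha)$, which proves (2).

For (4), let $g=\gcd(6,h)$. We claim that $P_\Delta^{1/g}\in H$. For $g=1$ this is part of Proposition \ref{prop:P}. Otherwise $h>1$, and \eqref{eq:j} gives
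$$
P_\Delta=P_{g_2}^3\,\frac{|j(\OO)|^h}{|J_0|}=P_{g_3}^2\,\frac{|j(\OO)-1728|^h}{|J_1|}.
$$
The numbers $P_{g_2}$, $P_{g_3}$ and $j(\OO)$ lie in $H^+$. By Lemma \ref{lem:weber}, we get $P_\Delta^{1/3}\in H$ if $3\mid h$, and $P_\Delta^{1/2}\in H$ if $2\mid h$. If $6\mid h$, their quotient $P_\Delta^{1/6}$ lies in $H$ as well. This proves the claim.

Since $\lcm(6,h)=6h/g$, equation \eqref{eq:sixth} now gives
$$
\alpha^{\lcm(6,h)}=\pm\big(a^6\delta(\af)\big)^{h/g}P_\Delta^{-1/g}\in H .
$$
If $b=0$ or $b=a$, then $e^{2\pi i\tau}$ is real. So $\alpha^6$ is real, and the number above lies in $H^+$.
\end{proof}

\section{The degree and the minimal polynomial}\label{sec:degree}

Let $t=t(D)$ be the least positive integer with $A_D^t\in H$. Then $A_D^s\in H$ if and only if $t\mid s$. We first prove the two divisibilities in \eqref{eq:div}.

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
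We have $t(D_0)\mid 2e/\gcd(e,3)$ and $t(D)\mid 2n/\gcd(n,3)$.
\end{proposition}

\begin{proof}
The Hilbert class field of $K$ is contained in $H$, and $C_D^{6s}\in\Q$ for $s=d/\gcd(d,6)$. So the second claim follows from the first and \eqref{eq:conductor}. We may therefore assume that $D=D_0$. We may also assume that $h>1$, since otherwise $A=1$. Then $\OO^\times=\{\pm1\}$.

For an ideal $\af$, let $\gamma_\af$ be a generator of $\af^e$, and put
$$
y(\af)=\gamma_\af^2\Big(\frac{\psi(\af)}{\psi(\OO)}\Big)^e\in H^\times .
$$
This does not depend on the sign of $\gamma_\af$. Since $\psi$ has weight $2$, it depends only on the class of $\af$. By Proposition \ref{prop:CM}(1),
$$
y(\af\bb)=\sigma_\bb(y(\af))\,y(\bb).
$$
By Hilbert's Theorem 90, there is $z\in H^\times$ with $y(\af)=z^{\sigma_\af-1}$ for all $\af$. The generators of $\af^h$ are $\pm\gamma_\af^{h/e}$, so \eqref{eq:galois} says that
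$$
(P_\psi^{-1})^{\sigma_\af-1}=y(\af)^{h/e}=(z^{h/e})^{\sigma_\af-1}.
$$
Therefore $P_\psi^{-1}=\kappa z^{h/e}$ for some $\kappa\in K^\times$.

Let $\mathcal R$ be the group of positive real numbers with a positive integral power in $\Q$. Taking absolute values, we obtain
\begin{equation}\label{eq:descent}
P_\psi^{-2e/h}=(\kappa\bar\kappa)^{e/h}\,z\bar z\in\mathcal R\,H^\times .
\end{equation}
By \eqref{eq:j}, the function $\Delta$ is a constant multiple of $\psi^6j^2(j-1728)^{-3}$. Hence
$$
A=P_\psi^{-6/h}\cdot\left|\frac{j(\OO)^2}{(j(\OO)-1728)^3}\right|\cdot\left|\frac{J_1^3}{J_0^2}\right|^{1/h}\in P_\psi^{-6/h}\,\mathcal R\,H^\times .
$$
Let $s=e/\gcd(e,3)$. Then $2e\mid 6s$, so \eqref{eq:descent} gives $A^s=r\xi$ with $r\in\mathcal R$ and $\xi\in H^\times$.

Write $r=\prod_pp^{r_p}$ with $r_p\in\Q$, and let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. Since $A$ is a unit, $r_p=-v(\xi)$. The extension $H/K$ is unramified, so $v(\xi)\in\frac12\Z$. Thus $r^2\in\Q$ and $A^{2s}\in H$.
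\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have $e\mid24t$ and $d\mid192wt$.
\end{proposition}

\begin{proof}
Let $\af$ be an ideal, and put
$$
r=(A^t)^{\sigma_\af-1}\,\delta(\af)^{-t}\in H^\times .
$$
Since $(A^t)^h=P_\Delta^{-t}$, equation \eqref{eq:galois} gives $r^h=\gamma^{12t}$ for a generator $\gamma$ of $\af^h$. So $r$ generates $\af^{12t}\OO_H$, and a power of $r$ lies in $K$. By Lemma \ref{lem:abelian}(1), the number $r^w$ is an element of $K$ times a root of unity. It follows that $(\af\OO_K)^{12wt}$ is principal. The map $\Cl(D)\to\Cl(D_0)$ is surjective, so $e\mid 12wt$. If $w\ne2$, then $e=1$. Hence $e\mid24t$ in all cases.

It follows that $2e/\gcd(e,3)$ divides $16t$, and Proposition \ref{prop:upper} gives $A_{D_0}^{16t}\in H$. By \eqref{eq:conductor}, we then have $C_D^{96t}\in H$. This is a real number with a power in $\Q$, so Lemma \ref{lem:abelian}(1) gives $C_D^{192wt}\in\Q$. By unique factorization, $192wt\,\varepsilon_p\in\Z$ for every $p\mid f$.
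\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Propositions \ref{prop:upper} and \ref{prop:lower} give \eqref{eq:div}. In particular, $t$ and $n$ have the same prime-to-$6$ part.

Let $N\ge1$. We have $x^{6N}=\pm a^{6N}\alpha(\tau)^{6N}$, so Proposition \ref{prop:gen} and Lemma \ref{lem:real} give
$$
K(x^{6N})=H(A^N),\qquad [H(A^N):H]=\frac{t}{\gcd(t,N)} .
$$
The case $N=1$ is (1). We pass from $K(x^{6N})$ to $K(x^N)$ by adjoining a square root and then a cube root, so the degree of this extension divides $12$. Also $[\Q(x^N):\Q]$ is $[K(x^N):K]$ or twice this number. Therefore
\begin{equation}\label{eq:degN}
[\Q(x^N):\Q]=u_N\,\frac{ht}{\gcd(t,N)},\qquad u_N\mid24 .
\end{equation}
The case $N=1$ is (2).

The minimal polynomial of $x$ is a polynomial in $X^N$ if and only if the integer
$$
I=[\Q(x):\Q(x^N)]=\gcd(t,N)\,\frac{u_1}{u_N}
$$
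equals $N$. We always have $I\le N$. If $N$ is prime to $6$, then the prime-to-$6$ part of $I$ is $\gcd(t,N)$. So $I=N$ if and only if $N\mid t$, that is, if and only if $N\mid n$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
Suppose that part (3) of the conjecture holds for $\tau$, and let $p\ge5$ be a prime. Then the minimal polynomial of $a\beta(\tau)$ is a polynomial in $X^N$ with $N=p^{v_p(h)}$. Theorem \ref{thm:degree}(3) gives $v_p(h)\le v_p(n)$, which proves the first claim.

For $D=-847=-7\cdot11^2$, the field $K$ has class number $1$ and $11$ splits in $K$. So $h=10$, $\varepsilon_{11}=0$ and $n=1$, and we can take $p=5$.

If $D$ is fundamental, then $n=e$, and $v_p(h)>v_p(n)$ says that the Sylow $p$-subgroup of $\Cl(D)$ is not cyclic. By a theorem of Yamamoto \cite{Yamamoto}, for every $p$ there are infinitely many imaginary quadratic fields whose class group contains $(\Z/p\Z)^2$.
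\end{proof}

\section*{Appendix}

When $a=1$, the number $\alpha(\tau)^6$ is real, and Theorem \ref{thm:degree}(1) shows that its degree over $\Q$ is $ht$. So $t$ can be read off from the table in \cite{Cohen}. Here are some of those values, next to the invariant $n$ of \eqref{eq:n}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$D$ & $-23$ & $-44$ & $-47$ & $-71$ & $-95$ & $-119$ & $-175$\\ \hline
$h$ & $3$ & $3$ & $5$ & $7$ & $8$ & $10$ & $6$\\ \hline
$n$ & $3$ & $3$ & $5$ & $7$ & $8$ & $10$ & $3$\\ \hline
$t$ & $1$ & $1$ & $5$ & $7$ & $2$ & $5$ & $1$\\ \hline
\end{tabular}
\end{center}
In each column, $t$ and $n/\gcd(n,3)$ have the same odd part, as they must. The numbers $h$ and $n$ have the same prime-to-$6$ part in all these examples, so Corollary \ref{cor:false} does not apply to them.

The counterexample $D=-847$ can also be checked directly. Here $A_{-7}=1$ and $C_D=1$. For $\tau=(-1+11\sqrt{-7})/2$, equations \eqref{eq:sixth} and \eqref{eq:ratio} give
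$$
\alpha(\tau)^6=\pm\,11^{12}\,\frac{\eta\big(\frac{-1+11\sqrt{-7}}2\big)^{24}}{\eta\big(\frac{-1+\sqrt{-7}}2\big)^{24}} .
$$
This number lies in $H^+$, which has degree $10$. So the degree of $\beta(\tau)$ divides $120$, whereas part (3) of Conjecture \ref{conj} would make it a multiple of $50$.

\end{document}
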